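\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}
\setlist{noitemsep,topsep=5pt,leftmargin=*}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{^{\sf T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examp}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Minima of exponentials to optimize a hypergraph-based polynomial from queueing theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} The probability of finding $d$ jobs in a redundancy system with $n$ servers and $L$ replicas per job is proportional to a form $f_d$ in the probabilities with which the $L$-sets of servers are selected. Cardinaels, Borst and Van Leeuwaarden conjectured that uniform selection minimizes $f_d$. Polak [SIAM J.\ Appl.\ Algebra Geom.\ 6 (2022), 243--266] proved this for $L=2$ and $d\le 9$, by a computer-assisted proof of convexity.

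We write $f_d$ as a moment of a random linear form, and conclude that it is strictly convex on the standard simplex for all $n\ge L\ge2$ and $d\ge 2$. This settles the conjecture. The same formula lets us leave the light-traffic regime from which the question came. At every load $\rho$ and for every stable selection rule, the mean number of jobs is at least $n\int_0^1\rho\tau^{L-1}(1-\rho\tau^{L-1})^{-1}d\tau$. Uniform selection attains this bound up to an additive term independent of $n$.

\section{Introduction}

Fix integers $n\ge L\ge 2$. Let $E$ be the collection of $L$-subsets of $[n]=\{1,\dots,n\}$, called edges, and put $m:=|E|$. We study the polynomials
\begin{equation}\label{fd}
f_d(x)=\sum_{(e_1,\dots,e_d)\in E^d}\ \prod_{i=1}^d\frac{x_{e_i}}{|e_1\cup\dots\cup e_i|}\qquad(f_0:=1)
\end{equation}
on the simplex $\Delta_m$ of probability vectors $x=(x_e)_{e\in E}$. The uniform vector is denoted by $x^*$.

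Cardinaels, Borst and Van Leeuwaarden~\cite[Conjecture 2]{CBL} conjectured, for $L=2$, that $x^*$ minimizes $f_d$ over $\Delta_m$. Brosch, Laurent and Steenkamp~\cite[Question 1]{BLS} stated the question for all $L$. They expanded the Hessian as
\begin{equation}\label{hess}
\nabla^2f_d(x)=\sum_{\gamma\in\N^E,\ |\gamma|=d-2}x^\gamma Q_\gamma ,
\end{equation}
and proved convexity for $d=2$ and for $(d,L)=(3,2)$. Polak~\cite{Polak} showed that every $Q_\gamma$ is positive semidefinite when $L=2$ and $d\le9$. To our knowledge this is the strongest earlier result. We remove both restrictions.

\begin{theorem}\label{convex}
For all $n\ge L\ge2$ and $d\ge2$, every matrix $Q_\gamma$ in~\eqref{hess} is positive definite. In particular, $f_d$ is strictly convex on $\Delta_m$.
\end{theorem}

Write $h_d$ for the complete homogeneous symmetric polynomial of degree $d$, and set $\alpha_k:=\binom{k-1}{L-1}/\binom{n-1}{L-1}$ for $k\in[n]$.

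\begin{corollary}\label{minimizer}
For all $n\ge L\ge2$ and $d\ge2$, the vector $x^*$ is the unique minimizer of $f_d$ over $\Delta_m$. The minimum is $n^{-d}h_d(\alpha_1,\dots,\alpha_n)$.
\end{corollary}

Both statements come from one identity. Let $T_1,\dots,T_n$ be independent exponential random variables with mean $1$, and define
\[
T_e:=\min_{v\in e}T_v,\qquad Z_x:=\sum_{e\in E}x_eT_e .
\]

\begin{theorem}\label{moment}
For all $d\ge0$ and $x\in\R^E$ we have $d!\,f_d(x)=\EE Z_x^d$.
\end{theorem}

The conjecture on $f_d$ is the light-traffic form of a question about queues. For $S\subseteq[n]$ put $x(S):=\sum_{e\subseteq S}x_e$. Call $x\in\Delta_m$ \emph{stable at load} $\rho>0$ if $n\rho\,x(S)<|S|$ for all nonempty $S$. This forces $\rho<1$. The stationary number of jobs $N_\rho(x)$ then has the distribution (see Section~\ref{motivation})
\begin{equation}\label{law}
\PP(N_\rho(x)=d)=\frac{(n\rho)^df_d(x)}{G_x(\rho)},\qquad G_x(\rho):=\sum_{d\ge0}(n\rho)^df_d(x).
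\end{equation}
It is conjectured in~\cite[Conjecture 1]{CBL}, for $L=2$, that whenever $x$ is stable at load $\rho$,
\begin{equation}\label{st}
\PP(N_\rho(x^*)\ge d)\le\PP(N_\rho(x)\ge d)\qquad\text{for all }d .
\end{equation}
This is not a formal consequence of Corollary~\ref{minimizer}, because the denominator in~\eqref{law} depends on $x$. Our second main result compares the means, at every load. Define
\[
M_L(\rho):=\int_0^1\frac{\rho\tau^{L-1}}{1-\rho\tau^{L-1}}\,d\tau=\sum_{j\ge1}\frac{\rho^j}{(L-1)j+1}.
\]

\begin{theorem}\label{mean}
If $x\in\Delta_m$ is stable at load $\rho$, then $\EE N_\rho(x)\ge nM_L(\rho)$.
\end{theorem}

We will see that $\EE N_\rho(x^*)\le nM_L(\rho)+\rho/(1-\rho)$. So $M_L(\rho)$ is exactly the infimum, over all $n$ and all stable $x$, of the mean number of jobs per server.

\begin{corollary}\label{loads}
Let $x\in\Delta_m$ be stable at load $\rho$. Then:
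\begin{enumerate}[label=(\roman*)]
\item $\PP(N_\rho(x)=0)\le\PP(N_\rho(x^*)=0)$.
\item $\EE N_\rho(x^*)-\EE N_\rho(x)\le\min\{\rho/(1-\rho),\,3n\}$, and
\[
\EE N_\rho(x^*)\le\Big(1+\frac{3L}{\log(3n+1)}\Big)\EE N_\rho(x).
\]
\item Let $Y$ be independent of $N_\rho(x)$, with $\PP(Y=j)=(1-\rho)\rho^j$ for $j\ge0$. Then $\EE z^{N_\rho(x)+Y}\le\EE z^{N_\rho(x^*)}$ for $0<z\le1$, and the reverse inequality holds for $z\ge1$.
\end{enumerate}
\end{corollary}

Thus, for fixed $L$, uniform selection is asymptotically optimal for the mean as $n\to\infty$, uniformly in the load. For small loads we obtain~\eqref{st} itself, for all thresholds and all selection rules at once.

\begin{proposition}\label{light}
For all $n\ge L\ge2$ there is a $\rho_0>0$ such that~\eqref{st} holds for all $\rho\le\rho_0$ and all $x\in\Delta_m$.
\end{proposition}

We do not prove~\eqref{st} at all loads; that conjecture remains open. The proof of Theorem~\ref{mean} takes most of the paper and has three steps.
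\begin{enumerate}[label=(\alph*)]
\item We tilt the law of $(T_1,\dots,T_n)$ by $\exp(n\rho Z_x)$. The mean number of jobs becomes a weighted sum of the means of the $T_e$.
\item The tilted density is log-concave and log-supermodular. This gives differential relations and inequalities for the tails of the $T_v$ and $T_e$.
\item We construct an explicit potential whose derivative can be estimated one edge at a time and one server at a time. Its initial value is bounded by Jensen's inequality.
\end{enumerate}

\subsection{Motivation}\label{motivation}

Consider $n$ servers of speed $\mu$, each working in order of arrival, and a Poisson stream of jobs of rate $n\lambda$. With probability $x_e$, a job places a replica at each server of $e$. The replicas have independent exponential sizes of mean $1$, and the job leaves when its first replica is finished. Put $\rho=\lambda/\mu$. Gardner et al.~\cite{Gardner} proved that, under the stability condition above, the stationary probability that the jobs present have types $e_1,\dots,e_d$, from oldest to newest, is proportional to
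\[
\prod_{i=1}^d\frac{n\rho\,x_{e_i}}{|e_1\cup\dots\cup e_i|}.
\]
Summing over the types gives~\eqref{law}. By Little's law, the mean response time is $\EE N_\rho(x)/(n\lambda)$, so Theorem~\ref{mean} bounds it from below by $M_L(\rho)/\lambda$.

In~\cite{CBL}, inequality~\eqref{st} was proved when $n=4$ and $x$ is uniform on a $4$-cycle. Using~\cite{Polak}, it was also shown there that for $L=2$ and $d\le9$ the ratio of its two sides has limit at most $1$ as $\rho\downarrow0$.

\subsection{Background: symmetry and moment formulas}

The proofs in~\cite{BLS,Polak} rest on symmetry. Brosch, Laurent and Steenkamp used the Terwilliger algebra and an integral representation to prove convexity of a companion of $f_d$ with coefficients $1/|e_1\cup\dots\cup e_d|$. Polak reduced positive semidefiniteness of $Q_\gamma$, for all $n$, to that of three matrices independent of $n$, which were then checked by computer. From these papers we take the expansion~\eqref{hess} and the observation that convexity and symmetry together locate the minimizer.

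For $L=1$ the polynomial $f_d$ is $h_d$, and Theorem~\ref{moment} is the classical formula
\begin{equation}\label{hmoment}
d!\,h_d(a_1,\dots,a_n)=\EE(a_1T_1+\dots+a_nT_n)^d .
\end{equation}
It has been used to prove inequalities for $h_d$; see Sra~\cite{Sra} and the references there. The mean for uniform selection and its many-server limit are due to Gardner et al.~\cite{Redd}. Bonald, Comte and Mathieu~\cite{BCM} gave a recursion for $G_x$ over sets of servers, of which~\eqref{G} below is an unrolled form. The last step in the proof of Theorem~\ref{mean} averages a convex function of the probabilities that the servers are idle. It is modelled on Yao's proof that uniform hashing is asymptotically optimal~\cite{Yao}.

\subsection{Outline of the paper}

Section~\ref{howto} derives Theorem~\ref{convex} from Theorem~\ref{moment}. Section~\ref{general} lists the standard results that we use. Theorem~\ref{moment} and Corollary~\ref{minimizer} are proved in Section~\ref{momentproof}, and Theorem~\ref{mean} in Section~\ref{meanproof}. Section~\ref{consequences} contains the proofs of Corollary~\ref{loads} and Proposition~\ref{light}. Section~\ref{extensions} discusses what is left open.

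\section{How to use Theorem~\ref{moment} to show Theorem~\ref{convex}}\label{howto}

Let $\mathbf T:=(T_e)_{e\in E}$. Differentiating the identity of Theorem~\ref{moment} twice gives
\[
\nabla^2f_d(x)=\frac1{(d-2)!}\,\EE\big[Z_x^{d-2}\,\mathbf T\mathbf T\T\big].
\]
By the multinomial theorem, the coefficients in~\eqref{hess} are
\begin{equation}\label{gram}
Q_\gamma=\frac1{\gamma!}\,\EE\Big[\Big(\prod_{e\in E}T_e^{\gamma_e}\Big)\mathbf T\mathbf T\T\Big],\qquad\text{where }\gamma!=\prod_{e\in E}\gamma_e!.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{convex}]
For $y\in\R^E$, formula~\eqref{gram} gives $\gamma!\,y\T Q_\gamma y=\EE[Z_y^2\prod_eT_e^{\gamma_e}]\ge0$. Suppose that equality holds. The product is almost surely positive, so $Z_y=0$ almost surely. By continuity, $\sum_ey_e\min_{v\in e}t_v=0$ for all $t\in\R_+^n$. All edges have the same size, so taking for $t$ the indicator vector of an edge $e$ yields $y_e=0$. Hence $Q_\gamma$ is positive definite. At a point of $\Delta_m$ the monomials $x^\gamma$ are nonnegative and not all zero, so the Hessian is positive definite there.
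\end{proof}

\begin{examp}
Let $L=2$ and $d=3$, and let $\gamma$ be the unit vector at $e_1=\{1,2\}$. The $(e,e')$-entry of $Q_\gamma$ is $\EE[T_{e_1}T_eT_{e'}]$. Each $T_e$ is exponential with mean $\frac12$. So this entry is $3!/2^3=\frac34$ if $e=e'=e_1$, and it is $\frac18$ if the three edges are pairwise disjoint. These are the first and last diagonal entries of the matrix $B_1$ in~\cite[Appendix A.1]{Polak}.
\end{examp}

\section{General theory: spacings, log-concavity and positive dependence}\label{general}

We need three classical facts. The first is R\'enyi's representation of exponential order statistics~\cite{Renyi}.

\begin{proposition}\label{renyi}
Let $T_{(1)}>\dots>T_{(n)}$ be the ordered values of $T_1,\dots,T_n$, and put $T_{(n+1)}:=0$. The variables $\xi_k:=k(T_{(k)}-T_{(k+1)})$, for $k\in[n]$, are independent exponentials with mean $1$. They are independent of the ordering permutation, which is uniformly distributed.
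\end{proposition}

The second is due to Pr\'ekopa~\cite{Prekopa}.

\begin{proposition}\label{prekopa}
The marginals of a log-concave probability density on $\R^n$ are log-concave.
\end{proposition}

The third is Preston's form of the Holley--FKG inequality~\cite{Preston}. The symbols $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum.

\begin{proposition}\label{preston}
Let $\pi_1,\pi_2$ be probability densities on $\R_+^r$ such that $\pi_1(t\vee t')\pi_2(t\wedge t')\ge\pi_1(t)\pi_2(t')$ for all $t,t'$. Then $\int\varphi\,\pi_1\ge\int\varphi\,\pi_2$ for every bounded, measurable, coordinatewise nondecreasing $\varphi$.
\end{proposition}

\section{Proof of Theorem~\ref{moment}: the moment formula}\label{momentproof}

\begin{proof}[Proof of Theorem~\ref{moment}]
Fix $e_1,\dots,e_d\in E$. With the convention $\max\emptyset=0$, independence of the $T_v$ gives
\[
\EE\prod_{i=1}^dT_{e_i}=\int_{\R_+^d}\PP(T_{e_i}>s_i\text{ for all }i)\,ds=\int_{\R_+^d}\exp\Big(-\sum_{v\in[n]}\max_{i:\,v\in e_i}s_i\Big)ds .
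\]
Split the domain according to the permutation $\sigma$ for which $s_{\sigma(1)}>\dots>s_{\sigma(d)}$. On such a piece, use the coordinates $r_i=s_{\sigma(i)}-s_{\sigma(i+1)}$ for $i<d$ and $r_d=s_{\sigma(d)}$. They range over $(0,\infty)^d$, and the Jacobian is $1$. The maximum belonging to $v$ is the sum of those $r_i$ for which $v\in e_{\sigma(1)}\cup\dots\cup e_{\sigma(i)}$. So the sum in the exponent is $\sum_ir_i|e_{\sigma(1)}\cup\dots\cup e_{\sigma(i)}|$, and
\[
\EE\prod_{i=1}^dT_{e_i}=\sum_{\sigma}\prod_{i=1}^d\frac1{|e_{\sigma(1)}\cup\dots\cup e_{\sigma(i)}|}.
\]
Multiply by $x_{e_1}\cdots x_{e_d}$ and sum over $E^d$. The left side becomes $\EE Z_x^d$, and each of the $d!$ permutations contributes $f_d(x)$ to the right side.
\end{proof}

We record a second form of the identity. Let $x\in\Delta_m$, let $S_k$ be the set of indices of the $k$ largest $T_v$, and put $X_k:=n\,x(S_k)/k$. The set $S_k$ is a uniformly random $k$-set, so
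\[
\EE X_k=\frac nk\binom kL\Big/\binom nL=\alpha_k .
\]
We always have $X_n=1$, and for $x=x^*$ we have $X_k=\alpha_k$ identically. Since $T_e$ is the sum of $T_{(k)}-T_{(k+1)}$ over all $k$ with $e\subseteq S_k$, we get $nZ_x=\sum_kX_k\xi_k$. Proposition~\ref{renyi} and~\eqref{hmoment} now give
\begin{align}
n^df_d(x)&=\EE\,h_d(X_1,\dots,X_n),\label{fh}\\
G_x(\rho)&=\EE e^{n\rho Z_x}=\EE\prod_{k=1}^n\frac1{1-\rho X_k}.\label{G}
\end{align}
Here $G_x(\rho)$ is finite exactly when $x$ is stable at load $\rho$, and the last expression applies in that case. In particular, $x^*$ is stable at every load $\rho<1$.

\begin{proof}[Proof of Corollary~\ref{minimizer}]
By Theorem~\ref{convex} the minimizer is unique. As $f_d$ is invariant under permutations of $[n]$, so is the minimizer, which must therefore be $x^*$. Its value is given by~\eqref{fh}.
\end{proof}

\section{Proof of Theorem~\ref{mean}: a potential for the tilted law}\label{meanproof}

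Throughout this section $x$ is stable at load $\rho$. Put $y_e:=n\rho x_e$ and $K:=L-1$.

\subsection{The tilted law}

For $t\in\R_+^n$ let $\psi(t):=\sum_vt_v-\sum_ey_e\min_{v\in e}t_v$. By~\eqref{G}, the function $\pi:=e^{-\psi}/G_x(\rho)$ is a probability density on $\R_+^n$. Within this section, $(T_1,\dots,T_n)$ has density $\pi$.

Order the coordinates of $t$ decreasingly, set $t_{(n+1)}=0$, and let $S_k$ index the $k$ largest. Then
\[
\psi(t)=\sum_k(t_{(k)}-t_{(k+1)})\big(k-n\rho\,x(S_k)\big).
\]
By stability, $\psi(t)\ge\varepsilon\max_vt_v$ for some $\varepsilon>0$. This exponential decay justifies the limits and interchanges below.

For $u\in[n]$, $e\in E$ and $s\ge0$, let $p_u$ be the density of $T_u$, and define
\[
F_u(s):=\PP(T_u>s),\qquad F_e(s):=\PP(T_e>s),\qquad H_u:=\frac{p_u}{F_u},\qquad W_u:=\frac1{H_u}-1 .
\]
For $u\in e$ define
\[
q_{u,e}(s):=p_u(s)\,\PP\big(T_v>s\text{ for all }v\in e\setminus\{u\}\ \big|\ T_u=s\big),\qquad q_u:=\sum_{e\ni u}y_eq_{u,e}.
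\]
All these functions are continuous, and $p_u,F_u,F_e$ are positive. Differentiating~\eqref{G} with respect to $\rho$ gives
\begin{equation}\label{meanF}
\EE N_\rho(x)=\frac{\rho\,G_x'(\rho)}{G_x(\rho)}=\sum_{e\in E}y_e\int_0^\infty F_e(s)\,ds .
\end{equation}

\begin{lemma}\label{tilt}
The following hold for all $e\in E$ and $u\in[n]$.
\begin{enumerate}[label=(\roman*)]
\item $F_e'=-\sum_{v\in e}q_{v,e}$ and $p_u'=q_u-p_u$.
\item $W_u$ is nonnegative and nonincreasing.
\item $\frac1n\sum_{v\in[n]}H_v(0)=1-\rho$.
\item If $u\in e$, then $q_{u,e}\le H_uF_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first identity splits the density of $T_e$ according to the vertex that attains the minimum. For the second, $\pi$ is Lipschitz, and almost everywhere
\[
\frac{\partial\pi}{\partial t_u}=\pi(t)\Big(-1+\sum_{e\ni u}y_e\,\mathbf 1[t_v>t_u\text{ for all }v\in e\setminus\{u\}]\Big).
\]
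Integrate this over the coordinates other than $t_u$.

(ii) By (i), $F_u(s)-p_u(s)=\int_s^\infty q_u\ge0$, so $W_u\ge0$. A minimum of coordinates is concave, so $\psi$ is convex. By Proposition~\ref{prekopa}, $p_u$ is log-concave. Hence $1+W_u(s)=\int_0^\infty p_u(s+r)/p_u(s)\,dr$ is nonincreasing in $s$.

(iii) We have $\sum_v(1-H_v(0))=\sum_v\int_0^\infty q_v=\sum_ey_eF_e(0)=n\rho$.

(iv) The function $\varphi_e(t)=\min_{v\in e}t_v$ satisfies
\[
\varphi_e(t\wedge t')=\min\{\varphi_e(t),\varphi_e(t')\},\qquad\varphi_e(t\vee t')\ge\max\{\varphi_e(t),\varphi_e(t')\}.
\]
Hence $\pi(t\vee t')\pi(t\wedge t')\ge\pi(t)\pi(t')$. So for $s'\ge s$, Proposition~\ref{preston} applies to the conditional densities of the other coordinates given $T_u=s'$ and given $T_u=s$. For the increasing event $\mathcal A=\{T_v>s\text{ for all }v\in e\setminus\{u\}\}$ we obtain
\[
F_e(s)=\int_s^\infty p_u(s')\,\PP(\mathcal A\mid T_u=s')\,ds'\ge F_u(s)\,\PP(\mathcal A\mid T_u=s)=\frac{q_{u,e}(s)}{H_u(s)}.\qedhere
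\]
\end{proof}

The rest of the proof uses only~\eqref{meanF} and Lemma~\ref{tilt}.

\subsection{The auxiliary functions}

For $w\ge0$ define
\[
a(w):=\int_0^1\frac{1+w}{1+w(1-\tau^K)}\,d\tau,\qquad g(w):=(1+w)a'(w),\qquad c(w):=\frac{g(w)-1/L}{w}.
\]
With $w_0:=\rho/(1-\rho)$ we have $a(w_0)=1+M_L(\rho)$.

\begin{lemma}\label{agc}
The function $c$ extends smoothly to $[0,\infty)$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item $a(w)/(1+w)+Kwa'(w)=1$.
\item $c$ is nonnegative and nonincreasing, and $wc(w)$ is nondecreasing.
\item $(1+w)c(w)$ is nondecreasing and at most $1/(KL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $a'(w)=\int_0^1\tau^K(1+w(1-\tau^K))^{-2}d\tau$. So the left side of (i) is the integral over $[0,1]$ of the $\tau$-derivative of $\tau/(1+w(1-\tau^K))$, which is $1$.

Substitute $\xi=\tau^K/(1+w(1-\tau^K))$ in the formula for $a'$. With $\bar\rho:=w/(1+w)$, this gives
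\[
g(w)=\frac1K\int_0^1\Big(1-\frac{1-\xi}{1+w\xi}\Big)^{1/K}d\xi=\frac1K\int_0^1\Big(\frac{\xi}{1-\bar\rho(1-\xi)}\Big)^{1/K}d\xi .
\]
Thus $g(0)=1/L$, so $c$ is smooth, and $g\le1/K$. The first integral is nondecreasing and concave in $w$, which proves (ii). The second is convex in $\bar\rho$. Therefore $(1+w)c(w)=(g(w)-g(0))/\bar\rho$ is nondecreasing, and its limit as $\bar\rho\to1$ is at most $1/K-1/L=1/(KL)$.
\end{proof}

For $s\ge0$ put $\omega=\omega(s):=w_0e^{-Ks}$ and $\eta=\eta(s):=w_0-\omega$. For $s,w\ge0$ define
\[
V(s,w):=\frac LK\int_w^{w+\eta}c(z)\,dz,\qquad b(s,w):=-\int_\omega^w\frac{(z-\omega)\,c(z+\eta)}{1+z}\,dz,
\]
and $A(s,w):=a(w)+b(s,w)$. Since $\eta'=K\omega$, and since $g(w)=1/L+wc(w)$, we have
\begin{gather}
\partial_sV=L\omega\,c(w+\eta),\qquad\partial_wV=-\frac LK\big(c(w)-c(w+\eta)\big),\label{dV}\\
\kappa(s,w):=(1+w)\,\partial_wA=\frac1L+wc(w)-(w-\omega)\,c(w+\eta).\label{dA}
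\end{gather}

\begin{lemma}\label{VA}
The functions $V$ and $A$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $V(0,w)=0$, $\partial_sV\ge0$, and $0\le-(1+w)\,\partial_wV\le K^{-2}$.
\item $1-A/(1+w)+\partial_sA-Kw\,\partial_wA\ge0$.
\item $A(0,w_0)=a(w_0)$, and $H\mapsto A(0,1/H-1)$ is convex on $(0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\eta(0)=0$, from~\eqref{dV}, and from Lemma~\ref{agc}(ii),(iii).

By Lemma~\ref{agc}(i), the expression in (ii) equals $-b/(1+w)+\partial_sb-Kw\,\partial_wb$. We have $b\le0$ on both sides of $w=\omega$. So it suffices to show that $s\mapsto b(s,\bar we^{-Ks})$ is nondecreasing for each fixed $\bar w\ge0$. Substitute $z=\zeta e^{-Ks}$ and write $\delta:=(\zeta-w_0)e^{-Ks}$. Then
\[
-b(s,\bar we^{-Ks})=\int_{\min\{w_0,\bar w\}}^{\max\{w_0,\bar w\}}\frac{|\delta|\,c(w_0+\delta)}{e^{Ks}+\zeta}\,d\zeta .
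\]
As $s$ grows, the denominator grows and $|\delta|$ shrinks. If $\delta<0$, both factors of the numerator are nonincreasing in $s$, because $c$ is nonincreasing. If $\delta>0$, put $z':=w_0+\delta$, which decreases with $s$. The numerator is then $z'c(z')(1-w_0/z')$, a nondecreasing function of $z'\ge w_0$ by Lemma~\ref{agc}(ii). In both cases the integrand is nonincreasing in $s$, which proves (ii).

For (iii), note that $b(0,w_0)=0$ and $\kappa(0,w)=1/L+w_0c(w)$. With $w=1/H-1$ we get
\[
\frac{d}{dH}A(0,1/H-1)=-(1+w)\kappa(0,w)=-\frac{1+w}L-w_0(1+w)c(w).
\]
By Lemma~\ref{agc}(iii), this is decreasing in $w$, and hence increasing in $H$.
\end{proof}

\subsection{The edge inequality and the server inequality}

For $u\in[n]$ and $e\in E$ set
\[
V_u(s):=V(s,W_u(s)),\quad A_u(s):=A(s,W_u(s)),\quad V_e:=\frac1L\sum_{u\in e}V_u,\quad r_u:=\frac{1+V_u'}L .
\]
These functions of $s$ are continuous, and the first three are continuously differentiable and bounded. Lemma~\ref{tilt}(ii) and Lemma~\ref{VA}(i) show that $V_u'\ge0$, so $r_u\ge1/L$.

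\begin{lemma}\label{edge}
For every $e\in E$,
\[
F_e+(F_eV_e)'\ge\sum_{u\in e}q_{u,e}\Big(\frac{r_u}{H_u}-V_u\Big).
\]
\end{lemma}

\begin{proof}
Fix $s$. By Lemma~\ref{tilt}(iv), we can write $q_{u,e}=\theta_uH_uF_e$ with $\theta_u\in[0,1]$. By Lemma~\ref{tilt}(i), the left side is $F_e\sum_{u\in e}r_u-V_e\sum_{u\in e}q_{u,e}$. So the difference of the two sides, divided by $F_e$, is
\[
\sum_{u\in e}(1-\theta_u)r_u+\sum_{u\in e}\theta_uH_u(V_u-V_e).
\]
This expression is affine in $\theta$. It therefore suffices to prove that it is nonnegative when $\theta$ is the indicator vector of a set $I\subseteq e$. In that case it equals
\begin{equation}\label{split}
\frac1L\sum_{\{u,v\}\subseteq I}(H_u-H_v)(V_u-V_v)+\sum_{v\in e\setminus I}\Big(r_v-\frac1L\sum_{u\in I}H_u(V_v-V_u)\Big).
\end{equation}
By Lemma~\ref{VA}(i), $V(s,1/H-1)$ is nondecreasing in $H$. Hence the first sum is nonnegative, and $H_u(V_v-V_u)\le0$ when $H_v\le H_u$. When $H_v>H_u$, the same lemma gives
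\[
H_u(V_v-V_u)\le K^{-2}H_u\log(H_v/H_u)\le K^{-2}(H_v-H_u)\le K^{-2}.
\]
If $e\setminus I$ is nonempty, then $|I|\le K$. So every term of the second sum in~\eqref{split} is at least $1/L-1/(KL)\ge0$.
\end{proof}

\begin{lemma}\label{server}
For $u\in[n]$ let $\Omega_u:=F_u(A_u-1)-(F_u-p_u)V_u$. Then
\[
q_u\Big(\frac{r_u}{H_u}-V_u\Big)+\Omega_u'\ge0 .
\]
\end{lemma}

\begin{proof}
We drop the index $u$ from $p,q,r,F,H,W,\Omega$. Put $R:=q/p-L(1-H)$. Since $W=F/p-1$ and $p'=q-p$, and since $(1+W)(1-H)=W$,
\begin{equation}\label{dW}
W'=W-(1+W)\frac qp=-KW-(1+W)R .
\end{equation}
Evaluate $\kappa$ and all partial derivatives at $(s,W(s))$. From~\eqref{dV}, \eqref{dA} and~\eqref{dW} we obtain
\begin{equation}\label{chain}
A_u'=\partial_sA-KW\partial_wA-\kappa R,\qquad r=\kappa+\nu R,
\end{equation}
where $\nu:=(1+W)\big(c(W)-c(W+\eta)\big)/K\ge0$.

Next, $(F-p)'=-q$ and $V_u'=Lr-1$, so
\[
\Omega'=-FH(A_u-1)+FA_u'+qV_u-F(1-H)(Lr-1).
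\]
Add $q(r/H-V_u)=Fr\,q/p-qV_u$ and divide by $F$. By~\eqref{chain}, the result is
\[
rR+1-HA_u+A_u'=\nu R^2+\Big(1-\frac{A_u}{1+W}+\partial_sA-KW\partial_wA\Big).
\]
This is nonnegative by Lemma~\ref{VA}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mean}]
Consider the potential $\Psi:=\sum_ey_eF_eV_e+\sum_u\Omega_u$. Multiply the inequality of Lemma~\ref{edge} by $y_e$, sum over $e$, and apply Lemma~\ref{server}. This gives
\[
\sum_ey_eF_e+\Psi'\ge\sum_u\Big(q_u\Big(\frac{r_u}{H_u}-V_u\Big)+\Omega_u'\Big)\ge0 .
\]
The functions $V_u$ and $A_u$ are bounded, so $\Psi(s)\to0$ as $s\to\infty$. Integrating, and using~\eqref{meanF} and $V_u(0)=0$, we find
\[
\EE N_\rho(x)\ge\Psi(0)=\sum_{u\in[n]}\Big(A\big(0,1/H_u(0)-1\big)-1\Big).
\]
By Lemma~\ref{tilt}(iii), the numbers $H_u(0)$ have average $1-\rho=1/(1+w_0)$. Lemma~\ref{VA}(iii) and Jensen's inequality show that the sum is at least $n(a(w_0)-1)=nM_L(\rho)$.
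\end{proof}

\section{Proofs of Corollary~\ref{loads} and Proposition~\ref{light}}\label{consequences}

We have $\alpha_n=1$ and $\alpha_k\le(k/n)^{L-1}\le k/n$. Taking the logarithmic derivative of~\eqref{G} at $x^*$, and comparing the terms with $k<n$ to an integral, we get
\begin{equation}\label{uniformmean}
\EE N_\rho(x^*)=\frac\rho{1-\rho}+\sum_{k=1}^{n-1}\frac{\rho\alpha_k}{1-\rho\alpha_k}\le\frac\rho{1-\rho}+nM_L(\rho).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{loads}]
(i) Corollary~\ref{minimizer}, together with $f_0=1$ and $f_1=1/L$ on $\Delta_m$, gives $G_x(\rho)\ge G_{x^*}(\rho)$.

(ii) Theorem~\ref{mean} and~\eqref{uniformmean} give the bound $\rho/(1-\rho)$. It is less than $n$ when $\rho\le\rho_1:=1-1/n$. So let $\rho>\rho_1$, and put $B_x(\rho):=\EE N_\rho(x)-\rho/(1-\rho)$. This is $\rho$ times the logarithmic derivative of $(1-\rho)G_x(\rho)$. By~\eqref{G} and $X_n=1$, the latter is a power series with nonnegative coefficients. So it is log-convex in $\log\rho$, and $B_x$ is nondecreasing. Hence
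\[
B_x(\rho)\ge B_x(\rho_1)\ge B_{x^*}(\rho_1)-(n-1).
\]
On the other hand,
\[
B_{x^*}(\rho)-B_{x^*}(\rho_1)\le\sum_{k<n}\Big(\frac1{1-\alpha_k}-\frac1{1-\rho_1\alpha_k}\Big)\le\frac1n\sum_{k<n}\frac{n^2}{(n-k)^2}\le2n .
\]
Together these give the bound $3n$.

Now put $\sigma:=-\log(1-\rho)$. The series for $M_L$ shows that $M_L(\rho)\ge\sigma/L$, so $\EE N_\rho(x)\ge n\sigma/L$. Since $(e^\sigma-1)/\sigma$ is increasing, we have $\min\{e^\sigma-1,3n\}\le3n\sigma/\log(3n+1)$. As $e^\sigma-1=\rho/(1-\rho)$, the second inequality of (ii) follows.

(iii) By (ii), the function $\Lambda(\rho):=G_x(\rho)/\big((1-\rho)G_{x^*}(\rho)\big)$ has a nonnegative logarithmic derivative on the interval of loads at which $x$ is stable. If $x$ is stable at load $\rho z$, then
\[
\frac{\EE z^{N_\rho(x)+Y}}{\EE z^{N_\rho(x^*)}}=\frac{\Lambda(\rho z)}{\Lambda(\rho)},
\]
and the claim follows. Otherwise $z>1$ and $\EE z^{N_\rho(x)+Y}=\infty$.
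\end{proof}

\begin{proof}[Proof of Proposition~\ref{light}]
Here the $T_v$ are again independent. Put $\beta:=\|x-x^*\|_1^2$ and $Z_*:=Z_{x^*}$. By symmetry, $\EE[Z_*^{d-1}T_e]$ does not depend on $e$, so
\begin{equation}\label{first}
\EE\big[Z_*^{d-1}(Z_x-Z_*)\big]=0\qquad(d\ge1).
\end{equation}
In particular, $f_2(x)-f_2(x^*)=\frac12\EE(Z_x-Z_*)^2$. By Theorem~\ref{convex}, this is at least $c_0\beta$, where $c_0>0$ depends only on $n$ and $L$.

We first bound $f_d(x)/f_d(x^*)$ from below, uniformly in $d$. By~\eqref{fh} and $X_n=1$,
\[
n^d\big(f_d(x)-f_d(x^*)\big)=\sum_{j=0}^d\Big(\EE\,h_j(X_1,\dots,X_{n-1})-h_j(\alpha_1,\dots,\alpha_{n-1})\Big).
\]
By~\eqref{hmoment}, $h_j$ is convex on the nonnegative orthant. So every term is nonnegative by Jensen's inequality, and the left side is nondecreasing in $d$. Also $n^df_d(x^*)\le C:=\prod_{k<n}(1-\alpha_k)^{-1}$. Therefore
\begin{equation}\label{lower}
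\frac{f_d(x)}{f_d(x^*)}\ge1+\frac{n^2c_0}C\,\beta\qquad(d\ge2).
\end{equation}

Next we bound $G_x/G_{x^*}$ from above. Both $Z_x$ and $Z_*$ lie in $[0,T_{(1)}]$, and $(Z_x-Z_*)^2\le\beta T_{(1)}^2$. Moreover, $\EE T_{(1)}^d\le n\,d!$. Taylor's formula and~\eqref{first} give $f_d(x)-f_d(x^*)\le n\binom d2\beta$. For $\rho<1/n$ every $x$ is stable, and since $G_{x^*}\ge1$,
\begin{equation}\label{upper}
1\le\frac{G_x(\rho)}{G_{x^*}(\rho)}\le1+\frac{n(n\rho)^2}{(1-n\rho)^3}\,\beta .
\end{equation}

Choose $\rho_0\in(0,1/n)$ so that, for $\rho\le\rho_0$, the coefficient of $\beta$ in~\eqref{upper} is at most the one in~\eqref{lower}. For such $\rho$, formula~\eqref{law} shows that $\PP(N_\rho(x)=d)\ge\PP(N_\rho(x^*)=d)$ for all $d\ge2$. The reverse inequality holds for $d=0,1$. This implies~\eqref{st}.
\end{proof}

\section{Possible extensions}\label{extensions}

The proof of Theorem~\ref{moment} does not need equal speeds or equal edge sizes. If $T_v$ is given rate $\mu_v$, the same computation applies to any family of nonempty sets, with each cardinality $|U|$ in~\eqref{fd} replaced by $\sum_{v\in U}\mu_v$. The resulting polynomials are again convex on the nonnegative orthant, and $\log G_x(\rho)=\log\EE e^{n\rho Z_x}$ is convex in $x$.

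The main open problem is~\eqref{st} at all loads. Even the exact inequality $\EE N_\rho(x^*)\le\EE N_\rho(x)$ is not proved here beyond the range of Proposition~\ref{light}. Our argument loses the term $\rho/(1-\rho)$; in particular, Lemma~\ref{tilt}(iv) discards positive correlations that are also present at $x^*$ when $n$ is finite. The following example shows that the exact inequality cannot be obtained from convexity, as it was for $f_d$.

\begin{examp}
Let $n=3$ and $L=2$, and put $z_e:=(1-\frac32\rho x_e)^{-1}$. By~\eqref{G},
\[
\EE N_\rho(x)=\frac\rho{1-\rho}-1+\frac{\sum_ez_e^2}{\sum_ez_e}.
\]
Take $\rho=\frac{14}{15}$. The vectors $(\frac9{14},\frac5{14},0)$ and $(\frac9{14},0,\frac5{14})$ are stable, and both have mean $13+\frac{105}{13}$. Their midpoint has the larger mean $13+\frac{466}{57}$. So $\EE N_\rho(x)$ is not convex in $x$, and averaging $x$ over a transposition of the servers can increase it.
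\end{examp}

As noted in~\cite{CBL}, a sufficient condition for~\eqref{st} is that $f_d(x)/f_d(x^*)$ be nondecreasing in $d$. The proof of Proposition~\ref{light} shows that the difference $n^d(f_d(x)-f_d(x^*))$ is nondecreasing. We do not know whether the ratio is.

\end{document}
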